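\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\U{U_q(\mathfrak{g})}
\def\Uq{U_q(\mathfrak{sl}_2)}
\def\Ui{U_{q_i}(\mathfrak{sl}_2)}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\Hom}{Hom}

\title{Jordan Strings and Irreducible Modules for the Borel Subalgebra of a Quantum Affine Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Bowman's theorem that a quantum affine algebra $\U$ and its Borel subalgebra $\U^{\ge 0}$ have the same finite-dimensional irreducible modules of each type $\varepsilon$. The tools are the Jordan normal form and the finite-dimensional modules of $\Uq$.
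\end{abstract}

\section{Introduction}

Modules for the Borel subalgebra $\U^{\ge 0}$ of a quantum affine algebra $\U$ are used to build the transfer matrices and Baxter operators of quantum integrable systems (\cite{fjmm}, \cite{hj}). This paper concerns those that are finite-dimensional and irreducible. Once the Cartan generators are suitably normalized, two things are true:
\begin{enumerate}
\item (Extension.) Each such module comes from exactly one $\U$-module structure on the same space.
\item (Restriction.) Each finite-dimensional irreducible $\U$-module stays irreducible over $\U^{\ge 0}$.
\end{enumerate}
These statements are due to Benkart and Terwilliger \cite{bt} for $\widehat{\mathfrak{sl}}_2$ and to Bowman \cite{bowman} for all affine types, twisted or untwisted. We reprove them in that generality; the precise formulation is Theorem \ref{thm:borel}.

Extension is the harder half, and Bowman's proof is the only one we know that covers all types. It passes to the equitable presentation of $\U$, constructs a split decomposition from two eigenspace decompositions, and then verifies the equitable relations in turn. Restriction has several other proofs. Akasaka and Kashiwara \cite[Prop.~1.16]{ak} had obtained a stronger form of it from reduced expressions in the affine Weyl group. For untwisted types see also Chari and Greenstein \cite[Prop.~2.7]{cg}, and the short argument of Hernandez and Jimbo \cite[Prop.~3.5]{hj}, which rests on the Drinfeld realization. The proof below needs no second presentation of $\U$ and no Weyl group.

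We use two ingredients. The first is the decomposition of a module into Jordan strings for a Chevalley generator $E_i$. Each string becomes a $\Ui$-module when its weights are shifted to have center zero. The second is Lemma \ref{lem:key}, on linear maps between $\Uq$-modules that satisfy a $q$-Serre relation. It shows that the strings of least center span a Borel submodule. In an irreducible module all strings therefore have the same center, and this produces $F_i$. The same lemma gives the remaining relations and the uniqueness of $F_i$. Together with a determinant, it also gives restriction.

Several of these ideas have antecedents. Reading the $q$-Serre relation in the $\Uq$-module $\Hom(M,N)$ is the method of Kashiwara, Miwa, Petersen and Yung \cite[App.~B]{kmpy}, who showed that these relations hold automatically on integrable modules. Defining a lowering operator on Jordan blocks is the usual proof of the Jacobson--Morozov theorem for matrices. Taking the least center imitates the first step of the Harder--Narasimhan filtration of a vector bundle on the projective line. For $\widehat{\mathfrak{sl}}_2$, Funk-Neubauer \cite{fn} proved an extension theorem whose hypothesis amounts to all strings having center zero. Finally, the central element in Section \ref{sec:res} is the one used in \cite{bowman}.

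\section{The quantum affine algebra $\U$}

We work over an algebraically closed field $\F$, whose characteristic is arbitrary. The scalar $q\in\F^\times$ is not a root of unity. For integers $m\ge t\ge 0$ put
\[
[m]=\frac{q^m-q^{-m}}{q-q^{-1}},\qquad
\qbin{m}{t}=\frac{[m][m-1]\cdots[m-t+1]}{[t][t-1]\cdots[1]}.
\]
Fix an $n\times n$ generalized Cartan matrix $A$ of affine type. By \cite[Ch.~4]{kac} we may choose positive integers $s_i,u_i$ $(1\le i\le n)$ with
\begin{equation}\label{eq:affine}
s_iA_{ij}=s_jA_{ji},\qquad \sum_{j=1}^n A_{ij}u_j=0.
\end{equation}
Write $q_i=q^{s_i}$. A subscript $i$ on a binomial coefficient means that $q$ is replaced by $q_i$.

\begin{definition}
The $\F$-algebra $\U$ is presented by generators $E_i$, $F_i$, $K_i^{\pm1}$ $(1\le i\le n)$ and the relations
\begin{enumerate}
\item[(R1)] $K_iK_i^{-1}=K_i^{-1}K_i=1$,
\item[(R2)] $K_iK_j=K_jK_i$,
\item[(R3)] $K_iE_jK_i^{-1}=q_i^{A_{ij}}E_j$,
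\item[(R4)] $K_iF_jK_i^{-1}=q_i^{-A_{ij}}F_j$,
\item[(R5)] $E_iF_j-F_jE_i=\delta_{ij}(K_i-K_i^{-1})/(q_i-q_i^{-1})$,
\item[(R6)] $\sum_{t=0}^{1-A_{ij}}(-1)^t\qbin{1-A_{ij}}{t}_iE_i^{1-A_{ij}-t}E_jE_i^t=0$ \quad $(i\ne j)$,
\item[(R7)] $\sum_{t=0}^{1-A_{ij}}(-1)^t\qbin{1-A_{ij}}{t}_iF_i^{1-A_{ij}-t}F_jF_i^t=0$ \quad $(i\ne j)$.
\end{enumerate}
Its \emph{Borel subalgebra} $\U^{\ge0}$ is generated by all the $E_i$ and $K_i^{\pm1}$.
\end{definition}

\begin{definition}
The $\F$-algebra $U^{\ge0}$ is presented by generators $e_i$, $k_i^{\pm1}$ $(1\le i\le n)$ and the relations (R1), (R2), (R3), (R6), written with $e_i,k_i$ in place of $E_i,K_i$.
\end{definition}

We use the notion of type from \cite{bowman}. A finite-dimensional irreducible $\U$-module has \emph{type} $\varepsilon\in\{1,-1\}^n$ if each $K_i$ is diagonalizable with eigenvalues in $\varepsilon_iq_i^{\Z}$. A finite-dimensional irreducible $U^{\ge0}$-module has \emph{type} $\alpha\in(\F^\times)^n$ if each $\alpha_i^{-1}k_i$ is diagonalizable and its eigenvalues form a subset of $q_i^{\Z}$ that is closed under inversion. There is at most one such $\alpha$, because a nonempty finite set of integers has at most one center of symmetry. Proposition \ref{prop:center} will show that there is one. The type of a $\U^{\ge0}$-module is that of its pullback along the surjection $U^{\ge0}\to\U^{\ge0}$ given by $e_i\mapsto E_i$, $k_i\mapsto K_i$.

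Given $\alpha\in(\F^\times)^n$ and $\varepsilon\in\{1,-1\}^n$, we compare actions of $U^{\ge0}$ and $\U$ on one space through the equations
\begin{equation}\label{eq:match}
E_i=\varepsilon_i\alpha_i^{-1}e_i,\qquad K_i=\varepsilon_i\alpha_i^{-1}k_i\qquad(1\le i\le n).
\end{equation}
Theorem \ref{thm:borel} will follow from the next two results of \cite{bowman}, which we prove in Sections \ref{sec:ext} and \ref{sec:res}.

\begin{theorem}\label{thm:ext}
On a finite-dimensional irreducible $U^{\ge0}$-module $V$ of type $\alpha$, exactly one action of $\U$ satisfies \eqref{eq:match}. It makes $V$ an irreducible $\U$-module of type $\varepsilon$.
\end{theorem}

\begin{theorem}\label{thm:res}
On a finite-dimensional irreducible $\U$-module $V$ of type $\varepsilon$, exactly one action of $U^{\ge0}$ satisfies \eqref{eq:match}. It makes $V$ an irreducible $U^{\ge0}$-module of type $\alpha$.
\end{theorem}

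\begin{remark}
The two constructions are mutually inverse. They therefore match the finite-dimensional irreducible $U^{\ge0}$-modules of type $\alpha$ bijectively with the finite-dimensional irreducible $\U$-modules of type $\varepsilon$, up to isomorphism.
\end{remark}

\section{Preliminaries}

A $\Uq$-module is a vector space with a triple of operators $(e,f,k)$, where $k$ is invertible and
\[
kek^{-1}=q^2e,\qquad kfk^{-1}=q^{-2}f,\qquad ef-fe=\frac{k-k^{-1}}{q-q^{-1}}.
\]
We say that it has \emph{type $1$} if it is finite-dimensional and $k$ is diagonalizable with eigenvalues in $q^{\Z}$. A vector $v$ has \emph{weight} $m$ if $kv=q^mv$. A linear map $X$ between two modules has \emph{weight} $m$ if $kXk^{-1}=q^mX$. We quote three textbook facts.

\begin{enumerate}
\item[(F1)] \cite[Thms.~2.6, 2.9]{jantzen} For $d\ge0$ there is a $\Uq$-module $L(d)$ with basis $v_0,\dots,v_d$ and
\[
kv_t=q^{2t-d}v_t,\qquad ev_t=v_{t+1},\qquad fv_t=[t][d-t+1]v_{t-1},
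\]
where $v_{-1}=v_{d+1}=0$. Every module of type $1$ is a direct sum of modules $L(d)$. In particular, its weights are symmetric about $0$ and $\det k=1$.

\item[(F2)] \cite[Ch.~3]{jantzen} If $M$ and $N$ have type $1$, then $\Hom_\F(M,N)$ is a module of type $1$ under
\[
e\cdot Y=eY-kYk^{-1}e,\qquad f\cdot Y=(fY-Yf)k,\qquad k\cdot Y=kYk^{-1}.
\]

\item[(F3)] \cite[1.3.1]{lusztig} For commuting $x,y$ and $r\ge0$,
\[
\prod_{t=0}^{r}(x-q^{2t-r}y)=\sum_{t=0}^{r+1}(-1)^t\qbin{r+1}{t}x^{r+1-t}y^t.
\]
\end{enumerate}

\begin{lemma}\label{lem:vector}
In a module of type $1$, let $v\ne0$ have weight $-m$ with $m\ge0$. Then $e^mv\ne0$. Moreover, $e^{m+1}v=0$ if and only if $fv=0$.
\end{lemma}

\begin{proof}
By (F1) it is enough to treat $v=v_t\in L(d)$, where $d=2t+m$. Here $e^mv=v_{d-t}\ne0$. Each of the conditions $ev_{d-t}=0$ and $fv_t=0$ says that $t=0$.
\end{proof}

\begin{lemma}\label{lem:key}
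Let $M,N$ be $\Uq$-modules of type $1$, let $r,c\ge0$ be integers, and let $\lambda\in\F^\times$. For a linear map $X\colon M\to N$ of weight $-r-c$, consider the relation
\begin{equation}\label{eq:serre}
\sum_{t=0}^{r+1}(-\lambda)^t\qbin{r+1}{t}e^{r+1-t}Xe^t=0.
\end{equation}
\begin{enumerate}
\item[(i)] If $c>0$, then \eqref{eq:serre} forces $X=0$.
\item[(ii)] If $c=0$, then \eqref{eq:serre} is equivalent to $Xf=\lambda fX$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\mu=\lambda q^c$. The triple $(\mu e,\mu^{-1}f,k)$ is another module structure of type $1$ on $M$, and we use it to form $\Hom_\F(M,N)$ as in (F2). For $Y$ of weight $m$ we then have
\[
e\cdot Y=eY-\mu q^mYe,\qquad f\cdot Y=(fY-\mu^{-1}Yf)k.
\]
Let $\mathsf L$ and $\mathsf R$ be the commuting operators $Y\mapsto eY$ and $Y\mapsto Ye$. Since $e^t\cdot X$ has weight $2t-r-c$,
\[
e^{r+1}\cdot X=\prod_{t=0}^r(\mathsf L-q^{2t-r}\lambda\mathsf R)\,X.
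\]
By (F3), relation \eqref{eq:serre} thus says that $e^{r+1}\cdot X=0$. Both assertions now follow from Lemma \ref{lem:vector} with $v=X$ and $m=r+c$.
\end{proof}

Note that for $r=0$, relation \eqref{eq:serre} reads $eX=\lambda Xe$. Since $q_i$ is not a root of unity, all our statements about $\Uq$ also apply to $\Ui$.

\section{String decompositions}

\begin{lemma}\label{lem:strings}
Let $e,k$ be operators on a finite-dimensional space $M$. Assume that $k$ is diagonalizable with eigenvalues in $q^{\Z}$ and that $kek^{-1}=q^2e$. Then $M=\bigoplus_{c\in\Z}M^c$, where each $M^c$ is invariant under $e,k$ and has an operator $f$ such that $(e,f,q^{-c}k)$ makes $M^c$ a $\Uq$-module of type $1$.
\end{lemma}

\begin{proof}
The operator $e$ raises weights by $2$, so it is nilpotent. Recall how a Jordan basis is found. For each $d\ge0$ one picks a basis of a complement of $\ker e^d+e(\ker e^{d+2})$ in $\ker e^{d+1}$, and each vector $v$ picked contributes the \emph{string} $v,ev,\dots,e^dv$. The kernels of the powers of $e$ and their images under $e$ are $k$-invariant, so we may pick weight vectors throughout.

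The weights along such a string are $c-d,\,c-d+2,\dots,c+d$ for an integer $c$, which we call its \emph{center}. On the span of the string, $e$ and $q^{-c}k$ act as on $L(d)$, and we define $f$ there by (F1). Let $M^c$ be the span of the strings with center $c$.
\end{proof}

The main step is that an irreducible $U^{\ge0}$-module has only one center for each $i$.

\begin{proposition}\label{prop:center}
Let $V$ be a finite-dimensional irreducible $U^{\ge0}$-module. For each $i$ there are $\alpha_i\in\F^\times$ and an operator $f_i$ on $V$ such that $(e_i,f_i,\alpha_i^{-1}k_i)$ makes $V$ a $\Ui$-module of type $1$. The sequence $\alpha=(\alpha_i)_{i=1}^n$ is the type of $V$.
\end{proposition}

\begin{proof}
Fix $i$ and an eigenvalue $\eta$ of $k_i$. By (R2) and (R3), the eigenspaces of $k_i$ with eigenvalues in $\eta q_i^{\Z}$ span a nonzero submodule, which must be $V$. Lemma \ref{lem:strings}, applied to $e_i$ and $\eta^{-1}k_i$, gives $V=\bigoplus_cV^c$. Multiplying $\eta$ by a power of $q_i$ shifts all centers equally, so we may assume that $V^0\ne0$ and that $V^c=0$ for $c<0$.

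We claim that $V^0$ is a $U^{\ge0}$-submodule. It is invariant under $e_i$. Let $(X,r,\lambda)$ be one of the triples
\begin{equation}\label{eq:triples}
(e_j,\,-A_{ij},\,1)\quad(j\ne i),\qquad\qquad (k_j,\,0,\,q_j^{-A_{ji}})\quad(1\le j\le n).
\end{equation}
The defining relations of $U^{\ge0}$ say that $k_iXk_i^{-1}=q_i^{-r}X$ and that $X$ satisfies \eqref{eq:serre}, with $e_i,q_i$ in place of $e,q$. Let $X^c\colon V^0\to V^c$ be the restriction of $X$ followed by the projection onto $V^c$. This projection commutes with $e_i$ and $k_i$, so $X^c$ satisfies the same two relations. The element $k\in\Ui$ acts as $\eta^{-1}k_i$ on $V^0$ and as $q_i^{-c}\eta^{-1}k_i$ on $V^c$. Hence $X^c$ has weight $-r-c$, and Lemma \ref{lem:key}(i) gives $X^c=0$ for all $c>0$. Thus $XV^0\subseteq V^0$. Invariance under $k_j^{-1}$ follows because $V^0$ is finite-dimensional, and the claim is proved.

By irreducibility $V=V^0$, and we take $\alpha_i=\eta$. The last assertion is the symmetry of weights in (F1).
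\end{proof}

\section{The $\U$-module structure}\label{sec:ext}

\begin{proof}[\bf Proof of Theorem \ref{thm:ext}]
Take the operators $f_i$ from Proposition \ref{prop:center}. Define $E_i,K_i$ by \eqref{eq:match} and put $F_i=\alpha_if_i$. Relations (R1)--(R3) and (R6) are inherited from $U^{\ge0}$. Relation (R5) for $i=j$ holds by Proposition \ref{prop:center}. We finish with three applications of Lemma \ref{lem:key}(ii).

First let $M=N=V$, with the structure $(e_i,f_i,\alpha_i^{-1}k_i)$. For the triples \eqref{eq:triples} the lemma gives
\[
e_jf_i=f_ie_j\quad(j\ne i),\qquad\qquad k_jf_i=q_j^{-A_{ji}}f_ik_j\quad(1\le j\le n).
\]
As $i$ is arbitrary, this proves (R4) and the rest of (R5).

Next let $M=N=V$, with the structure $(f_i,e_i,\alpha_ik_i^{-1})$, which also has type $1$. Let $j\ne i$. By the relations just proved, $f_j$ has weight $A_{ij}$ for this structure and commutes with its lowering operator $e_i$. So \eqref{eq:serre} holds with $e=f_i$, $X=f_j$, $r=-A_{ij}$ and $\lambda=1$. This is (R7). Hence $V$ is a $\U$-module. By \eqref{eq:match} it has type $\varepsilon$, and it is irreducible because its submodules are $U^{\ge0}$-submodules.

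Finally, suppose that in another action satisfying \eqref{eq:match} the generator $F_i$ acts as $\alpha_if_i'$. Then $(e_i,f_i,\alpha_i^{-1}k_i)$ and $(e_i,f_i',\alpha_i^{-1}k_i)$ are two structures of type $1$ on $V$. The identity map from one to the other has weight $0$ and satisfies \eqref{eq:serre} with $r=0$ and $\lambda=1$. Therefore $f_i=f_i'$.
\end{proof}

\section{The proof of Theorem \ref{thm:res}}\label{sec:res}

So far the integers $u_i$ have played no role. They enter now, through a determinant.

\begin{proof}[\bf Proof of Theorem \ref{thm:res}]
Equations \eqref{eq:match} determine the operators $e_i,k_i$. These satisfy the relations of $U^{\ge0}$, which are unaffected by rescaling the generators. Put $\bar K_i=\varepsilon_iK_i=\alpha_i^{-1}k_i$. The triple $(\varepsilon_iE_i,F_i,\bar K_i)$ makes $V$ a $\Ui$-module of type $1$. By (F1) the eigenvalues of $\bar K_i$ are closed under inversion, as type $\alpha$ requires. It remains to prove irreducibility.

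By \eqref{eq:affine} we have $\sum_iu_is_iA_{ij}=s_j\sum_iA_{ji}u_i=0$ for all $j$. So the operator
\[
C=\bar K_1^{u_1}\cdots\bar K_n^{u_n}
\]
commutes with $\U$ and acts on $V$ as a scalar. This scalar is a power of $q$, since the $\bar K_i$ commute and have eigenvalues in $q^{\Z}$. It is also a root of unity, since each $\bar K_i$ has determinant $1$ by (F1). Hence $C=1$.

Let $S$ be a $U^{\ge0}$-submodule of $V$. For each $i$, apply Lemma \ref{lem:strings} to $\varepsilon_iE_i$ and $\bar K_i$ on $S$, obtaining $S=\bigoplus_cS_i^c$. The inclusion $S_i^c\to V$ is a map of weight $c$ between $\Ui$-modules of type $1$, and it commutes with $e$. We use Lemma \ref{lem:key} with $r=0$ and $\lambda=1$. Part (i) shows that $S_i^c=0$ for $c<0$, and part (ii) shows that $F_iS_i^0\subseteq S_i^0$.

By (F1), the operator $q_i^{-c}\bar K_i$ has determinant $1$ on $S_i^c$. Therefore
\[
1=\det(C|_S)=q^{m},\qquad\text{where}\quad m=\sum_{i=1}^n\sum_{c>0}u_i\,s_i\,c\,\dim S_i^c.
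\]
Thus $m=0$. All $u_i$ and $s_i$ are positive, so $S_i^c=0$ for $c>0$ as well. Consequently $S=S_i^0$ is invariant under $F_i$ for every $i$. It is then a $\U$-submodule, and so it is $0$ or $V$.
\end{proof}

\section{Irreducible $\U^{\ge0}$-modules}

\begin{theorem}[Bowman \cite{bowman}]\label{thm:borel}
Fix $\varepsilon\in\{1,-1\}^n$.
\begin{enumerate}
\item[(i)] Every finite-dimensional irreducible $\U^{\ge0}$-module of type $\varepsilon$ carries exactly one $\U$-action extending the given action. As a $\U$-module it is irreducible of type $\varepsilon$.
\item[(ii)] Every finite-dimensional irreducible $\U$-module of type $\varepsilon$ restricts to an irreducible $\U^{\ge0}$-module of type $\varepsilon$.
\end{enumerate}
\end{theorem}

\begin{proof}
Pulling back along the surjection $U^{\ge0}\to\U^{\ge0}$ changes neither the submodules nor the type. For $\alpha=\varepsilon$, equations \eqref{eq:match} become $E_i=e_i$ and $K_i=k_i$. So (i) and (ii) follow from Theorems \ref{thm:ext} and \ref{thm:res} with $\alpha=\varepsilon$.
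\end{proof}

\end{document}
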